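\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\QP}{QP}
\DeclareMathOperator{\vdw}{vdw}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}

\title{\bf On the van der Waerden conjecture for quantum permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurvits conjectured that the quantum permanent of a separable doubly stochastic operator on $N\times N$ matrices is at least $N!/N^N$. The van der Waerden inequality for permanents and its analogue for mixed discriminants are special cases, in which the matrices on one side of the operator are simultaneously diagonal. We prove the conjecture, for every $N$, when the matrices on one side are simultaneously block diagonal with blocks of size at most three. The other side is arbitrary. In particular we settle the case $N=3$. There we also allow entangled operators with positive partial transpose, and we show that the minimizer is unique and stable. If the larger blocks have total size $r\ge1$, we obtain the conjectured bound up to a factor $e\sqrt r$, independent of $N$. We do not settle the conjecture in full.
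\end{abstract}

\section{Introduction}

Our subject is lower bounds for a noncommutative version of the permanent, introduced by Gurvits in \cite{G04}. We first fix the terminology.

\begin{definition}
\begin{enumerate}
\item A linear operator $T$ on $N\times N$ complex matrices is {\bf doubly stochastic} if it preserves positive semidefiniteness and $T(I)=T^*(I)=I$. The adjoint refers to the trace inner product.
\item $T$ is {\bf separable} if
\begin{equation}\label{sep}
T(X)=\sum_{e=1}^m A_e\tr(B_eX)
\end{equation}
with all $A_e,B_e\succeq0$. It is {\bf PPT} if both $X\mapsto T(X)$ and $X\mapsto T(X^{\mathsf T})$ are completely positive. Separable operators are PPT.
\item Let $D(M_1,\dots,M_N)=\partial_{t_1}\cdots\partial_{t_N}\det(\sum_i t_iM_i)$ be the mixed discriminant, and let $E_{ij}$ be the matrix units. The {\bf quantum permanent} of $T$ is
$$
\QP(T)=\sum_{\sigma\in S_N}\sgn(\sigma)\,D\big(T(E_{1\sigma(1)}),\dots,T(E_{N\sigma(N)})\big).
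$$
\item For real homogeneous polynomials $p=\sum p_\omega z^\omega$ and $q=\sum q_\omega z^\omega$ of the same degree, put
$$
\langle p,q\rangle=q(\partial)p=\sum_\omega \omega!\,p_\omega q_\omega .
$$
A homogeneous polynomial with nonnegative coefficients is {\bf stable} if it does not vanish when all variables have positive real part.
\item We write $\vdw(n)=n!/n^n$ and $z^\alpha=\prod_e z_e^{\alpha_e}$. The products $xy$ and quotients $x/y$ of vectors are coordinatewise, and $x\cdot y=\sum_e x_ey_e$.
\end{enumerate}
\end{definition}

Substituting (\ref{sep}) in the definition of $\QP$ and expanding gives
\begin{equation}\label{pair}
\QP(T)=\langle p,q\rangle,\qquad p(z)=\det\Big(\sum_e z_eA_e\Big),\quad q(z)=\det\Big(\sum_e z_eB_e\Big).
\end{equation}
This identity holds for all Hermitian $A_e,B_e$. It also shows that $\QP(T^*)=\QP(T)$.

\begin{example}\label{ex}
\begin{enumerate}
\item The operator $T_0(X)=\frac{\tr X}{N}I$ is separable and doubly stochastic, and $\QP(T_0)=\vdw(N)$.
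\item If $m=N$ and $B_e=E_{ee}$, then $\QP(T)=D(A_1,\dots,A_N)$. If the $A_e$ are diagonal too, this is the permanent of a nonnegative matrix.
\item If $A_e=x_ex_e^*$ and $B_e=y_ey_e^*$, then by the Cauchy--Binet formula
$$
\QP(T)=\sum_{|J|=N}|\det(x_e:e\in J)|^2\,|\det(y_e:e\in J)|^2 .
$$
This is a weighted count of the common bases of two linear matroids.
\item For $N=3$, the operator $T(X)=\frac12\big((\tr X)I-X^{\mathsf T}\big)$ is completely positive and doubly stochastic, but $\QP(T)=0$ \cite{G04}.
\end{enumerate}
\end{example}

The last example shows that complete positivity gives no positive lower bound. Gurvits \cite{G02,G04} conjectured that {\it every separable doubly stochastic operator satisfies}
\begin{equation}\label{conj}
\QP(T)\ge \vdw(N).
\end{equation}
For permanents this is the theorem of Falikman and Egorychev \cite{Fal,Ego}. When the $B_e$ commute it is Bapat's conjecture on mixed discriminants, proved in \cite{G06}. Gurvits and Leake \cite[Section 7.4]{GL} proved (\ref{conj}) when $T$ is positive semidefinite with respect to the trace inner product. For general separable $T$, an inequality of Anari and Oveis Gharan \cite{AO} gives $\QP(T)\ge e^{-N}$, which misses (\ref{conj}) by a factor of about $\sqrt{2\pi N}$. The case $N=2$ is elementary. We know of no earlier proof for $N=3$.

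Our two results are as follows.

\begin{theorem}\label{main}
Let $T$ be a separable doubly stochastic operator as in (\ref{sep}). Suppose that in some orthonormal basis the matrices $B_e$ have a common block diagonal form.
\begin{enumerate}
\item If all blocks have size at most $3$, then $\QP(T)\ge\vdw(N)$.
\item If the blocks of size greater than $3$ have total size $r\ge1$, then
$$
\QP(T)\ \ge\ \frac{e^{-r}}{\vdw(r)}\,\vdw(N)\ \ge\ \frac{\vdw(N)}{e\sqrt r}.
$$
\end{enumerate}
The same statements hold with the $A_e$ in place of the $B_e$.
\end{theorem}

The first bound is attained by $T_0$. Since the $A_e$ are unrestricted, the operator need not be a direct sum, and its quantum permanent need not factor over the blocks.

\begin{theorem}\label{ppt}
Let $T$ be a PPT doubly stochastic operator on $3\times3$ matrices. Then
$$
\QP(T)\ge\frac29\Big(1+\big(\tfrac74-\sqrt3\big)\|T-T_0\|_{HS}^2\Big),
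$$
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. In particular, $T_0$ is the unique minimizer.
\end{theorem}

The main step is a sharp inequality for the pairing of an arbitrary stable cubic with a $3\times3$ determinant (Section 2). It lets us replace each block determinant in $q$ by a power of a linear form. The replacement increases $q$ on the positive orthant but does not increase $\langle p,q\rangle$. Once $q$ is a product of linear forms, Gurvits' capacity inequality applies (Section 3).

\section{Polynomials of degree at most three}

We use the following standard properties of stable polynomials.

\begin{fact}\label{basic}
\begin{enumerate}
\item If $A_e\succeq0$ and $\sum_eA_e\succ0$, then $\det(\sum_e z_eA_e)$ is stable. If all $A_e\succ0$, all its coefficients are positive.
\item Products of stable polynomials are stable. Substituting nonzero linear forms with nonnegative coefficients for the variables preserves stability. If $p$ and $R$ are stable, then $R(\partial)p$ is stable or zero \cite{LS}.
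\item {\rm\cite{Gar}} Let $P$ be stable of degree $n$, and let $\alpha$ be a positive vector with $P(\alpha)=1$. For each $v\in\R^m$,
$$
P(t\alpha+v)=\prod_{i=1}^n\big(t+\lambda_i(v)\big)
$$
with real $\lambda_1(v)\ge\dots\ge\lambda_n(v)$. Each $\lambda_i(v)$ is nondecreasing in every coordinate of $v$.
\end{enumerate}
\end{fact}

\subsection{Balanced pairs}

\begin{definition}
Let $P$ be stable of degree $n$, and let $Q(z)=\det(\sum_e z_eC_e)$, where the $C_e\succeq0$ are nonzero $n\times n$ matrices. Put $\alpha_e=\tr C_e$. The pair $(P,Q)$ is {\bf balanced} if
$$
\sum_eC_e=I,\qquad P(\alpha)=1,\qquad \nabla P(\alpha)=(1,\dots,1).
$$
Note that then $\sum_e\alpha_e=n$.
\end{definition}

To bound $\langle P,Q\rangle$ for a balanced pair, we may assume that
\begin{equation}\label{rankone}
C_e=\alpha_e\Pi_e,\qquad \Pi_e\ \text{an orthogonal projection of rank one}.
\end{equation}
Indeed, split $C_e=\sum_kC_{e,k}$ into its nonzero spectral summands of rank one, and put
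$$
\tilde Q(z)=\det\Big(\sum_{e,k}z_{e,k}C_{e,k}\Big),\qquad \tilde P(z)=P\Big(\sum_kz_{1,k},\dots,\sum_kz_{m,k}\Big).
$$
This pair is balanced, and $\tilde Q(\partial)\tilde P=Q(\partial)P$ by the chain rule. We assume (\ref{rankone}) up to and including Proposition \ref{low}.

Let $V_0=\{v\in\R^m:\sum_ev_e=0\}$. For $v\in V_0$ we have $\sum_i\lambda_i(v)=\nabla P(\alpha)\cdot v=0$. By Newton's identities, the formulas
$$
|v|^2=\sum_i\lambda_i(v)^2,\qquad d(v,v,v)=\sum_i\lambda_i(v)^3
$$
define a positive semidefinite inner product $(\cdot,\cdot)$ and a symmetric trilinear form $d$ on $V_0$. For $v\in V_0$,
\begin{equation}\label{normal}
P(t\alpha+v)=
\begin{cases}
t^2-\frac12|v|^2,& n=2,\\[2pt]
t^3-\frac t2|v|^2+\frac13d(v,v,v),& n=3.
\end{cases}
\end{equation}
Three real numbers with sum zero satisfy $|\sum\lambda_i^3|\le(\sum\lambda_i^2)^{3/2}/\sqrt6$. Hence for $n=3$
\begin{equation}\label{diag}
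|d(v,v,v)|\le |v|^3/\sqrt6 .
\end{equation}
If $|w|=0$, then (\ref{diag}) shows that the cubic form is bounded, and so constant, on each line $v+\R w$. Thus $P$ is invariant under translation by null vectors. Let $V$ be the Euclidean space obtained from $V_0$ by factoring them out.

Let $W$ be the space of traceless Hermitian $n\times n$ matrices, with $(X,Y)=\tr XY$ and $d'(X,Y,Z)=\operatorname{Re}\tr XYZ$. Formulas (\ref{normal}) and (\ref{diag}) also hold for $\det(tI+X)$, $X\in W$, with $d'$ in place of $d$.

Let $\delta_e$ be the standard basis vectors of $\R^m$, and put
$$
u_e=\delta_e-\alpha/n\in V,\qquad b_e=\Pi_e-I/n\in W .
$$
Then $\sum\alpha_eu_e=0$ and $\sum\alpha_eb_e=0$. Define $S:W\to V$ by
$$
SX=\sum_e\alpha_e(b_e,X)\,u_e .
$$
Let $s_1\ge s_2\ge\dots$ be the nonzero singular values of $S$, with orthonormal singular vectors $g_i\in W$ and $f_i\in V$, so that $Sg_i=s_if_i$. We set $s_i=0$ for $i>\operatorname{rank}S$. Put
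$$
\tau=\sum_is_i^2,\qquad \kappa=\sum_{i,j,k}s_is_js_k\,d(f_i,f_j,f_k)\,d'(g_i,g_j,g_k).
$$

\begin{lemma}\label{expand}
If $n=2$, then $\langle P,Q\rangle=\frac12(1+\tau)$. If $n=3$, then
\begin{equation}\label{exp3}
\langle P,Q\rangle=\frac29\Big(1+\frac34\tau+3\kappa\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $P[\cdots]$ and $\det[\cdots]$ for the $n$-th derivatives, viewed as symmetric $n$-linear forms. Then
$$
\langle P,Q\rangle=\frac1{n!}\sum_{e_1,\dots,e_n}P[\delta_{e_1},\dots,\delta_{e_n}]\,\det[C_{e_1},\dots,C_{e_n}].
$$
The right side depends on the pairs $(\delta_e,C_e)$ only through the tensor
$$
\sum_e\delta_e\otimes C_e=\frac1n\,\alpha\otimes I+\sum_e\alpha_e\,u_e\otimes b_e=\frac1n\,\alpha\otimes I+\sum_is_i\,f_i\otimes g_i ,
$$
taken modulo null vectors. For $n=3$ and $v,v',v''\in V$, formula (\ref{normal}) gives
$$
P[\alpha,\alpha,\alpha]=6,\quad P[\alpha,\alpha,v]=0,\quad P[\alpha,v,v']=-(v,v'),\quad P[v,v',v'']=2d(v,v',v''),
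$$
and likewise for the determinant. Hence $\langle P,Q\rangle=\frac16\big(\frac{36}{27}+\tau+4\kappa\big)$, which is (\ref{exp3}). For $n=2$, use $P[\alpha,\alpha]=2$, $P[\alpha,v]=0$ and $P[v,v']=-(v,v')$.
\end{proof}

\subsection{Two bounds on the cubic term}

In this subsection $n=3$, so $\dim W=8$. Our goal is $\kappa\ge-\tau/4$. The first bound is useful when $S$ has small trace norm.

\begin{lemma}\label{first}
$|\kappa|\le\frac\tau6\sum_is_i$.
\end{lemma}

\begin{proof}
By Banach's theorem \cite{Ban}, a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. So, by (\ref{diag}), for fixed $i$ the symmetric matrices $M=(d(f_i,f_j,f_k))_{j,k}$ and $M'=(d'(g_i,g_j,g_k))_{j,k}$ have operator norm at most $1/\sqrt6$. With $\Sigma=\operatorname{diag}(s_j)$,
$$
\Big|\sum_{j,k}s_js_kM_{jk}M'_{jk}\Big|\le\|M\Sigma\|_{HS}\,\|\Sigma M'\|_{HS}\le\frac\tau6 .
$$
Multiply by $s_i$ and sum over $i$.
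\end{proof}

The second bound uses the fact that the directions $\delta_e$ lie in the nonnegative orthant.

\begin{lemma}\label{slice}
For all $e$ and all $v\in V$,
\begin{equation}\label{two}
(u_e,v)^2-\frac13|v|^2\ \le\ d(u_e,v,v)\ \le\ \frac14(u_e,v)^2+\frac16|v|^2 .
\end{equation}
Moreover, the operators $\mathcal A=\sum_e\alpha_eu_eu_e^*$ on $V$ and $\mathcal B=\sum_e\alpha_eb_eb_e^*$ on $W$ lie between $0$ and the identity, and have trace at most $2$. Here $ww^*$ denotes the operator $v\mapsto(w,v)w$.
\end{lemma}

\begin{proof}
Since $\delta_e=\alpha/3+u_e$, differentiating (\ref{normal}) gives
$$
(\partial_eP)(t\alpha+v)=t^2-t(u_e,v)+d(u_e,v,v)-\frac16|v|^2 .
$$
The polynomial $\partial_eP$ is stable, so this quadratic in $t$ has real roots. The nonnegativity of its discriminant is the right inequality in (\ref{two}).

Next,
$$
\sum_i\lambda_i(t\alpha+v)^3=3t^3+3t|v|^2+d(v,v,v).
$$
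By Fact \ref{basic}(3), the derivative of this function in the direction $\delta_e$ is nonnegative:
$$
3t^2+|v|^2+6t(u_e,v)+3d(u_e,v,v)\ge0 .
$$
The choice $t=-(u_e,v)$ gives the left inequality.

Multiply the left inequality by $\alpha_e$ and sum over $e$. As $\sum\alpha_eu_e=0$ and $\sum\alpha_e=3$, we get $(\mathcal Av,v)\le|v|^2$. Comparing the two ends of (\ref{two}) at $v=u_e$ gives $|u_e|^2\le\frac23$, so $\tr\mathcal A\le2$.

Finally, $|b_e|^2=\frac23$, so $\tr\mathcal B=2$. For $X\in W$,
$$
(\mathcal BX,X)=\sum_e\alpha_e(\tr\Pi_eX)^2\le\sum_e\alpha_e\tr(\Pi_eX^2)=|X|^2.\qedhere
$$
\end{proof}

\begin{lemma}\label{second}
$\kappa\ge-\frac16\tau-\frac16(s_1^2+s_2^2)+\frac5{24}\tau^2$.
\end{lemma}

\begin{proof}
In the definition of $\kappa$, replace $\sum_is_if_i\otimes g_i$ by the equal tensor $\sum_e\alpha_eu_e\otimes b_e$. This gives
$$
\kappa=\sum_e\alpha_e\kappa_e,\qquad \kappa_e=\sum_{j,k}s_js_k\,d(u_e,f_j,f_k)\,d'(b_e,g_j,g_k).
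$$
Fix $e$ and choose coordinates in which $\Pi_e=E_{11}$. The quadratic form $d'(b_e,X,X)=(X^2)_{11}-\frac13|X|^2$ on $W$ has three eigenspaces:
\begin{itemize}
\item the line spanned by the unit vector $w_0=\sqrt{3/2}\,b_e$, with eigenvalue $\frac13$;
\item the matrices supported on the off-diagonal entries of the first row and column, with eigenvalue $\frac16$ and an orthonormal basis $w_1,\dots,w_4$;
\item the traceless matrices supported on the lower $2\times2$ block, with eigenvalue $-\frac13$ and an orthonormal basis $w_5,w_6,w_7$.
\end{itemize}
Therefore
$$
\kappa_e=\frac13d(u_e,Sw_0,Sw_0)+\frac16\sum_{l=1}^4d(u_e,Sw_l,Sw_l)-\frac13\sum_{l=5}^7d(u_e,Sw_l,Sw_l).
$$
Apply the left inequality of (\ref{two}) for $l\le4$ and the right one for $l\ge5$. Since $\sum_{l=0}^7|Sw_l|^2=\tau$, we obtain
$$
\kappa_e\ge-\frac\tau{18}-\frac1{18}|Sw_0|^2+\frac13(u_e,Sw_0)^2-\frac1{12}\sum_{l=5}^7(u_e,Sw_l)^2 .
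$$
By Bessel's inequality the last sum is at most $|S^*u_e|^2-(u_e,Sw_0)^2$. Hence
\begin{equation}\label{ke}
\kappa_e\ge-\frac\tau{18}-\frac1{12}\big(|Sb_e|^2+|S^*u_e|^2\big)+\frac58(u_e,Sb_e)^2 .
\end{equation}

We now sum with the weights $\alpha_e$. In an eigenbasis of $S^*S$, the diagonal entries of $\mathcal B$ lie in $[0,1]$ and have sum at most $2$. Thus
$$
\sum_e\alpha_e|Sb_e|^2=\tr(\mathcal BS^*S)\le s_1^2+s_2^2 .
$$
In the same way $\sum_e\alpha_e|S^*u_e|^2=\tr(\mathcal ASS^*)\le s_1^2+s_2^2$. Also $\sum_e\alpha_e(u_e,Sb_e)=\tau$, so the Cauchy--Schwarz inequality gives $\sum_e\alpha_e(u_e,Sb_e)^2\ge\tau^2/3$. These three estimates and (\ref{ke}) prove the lemma.
\end{proof}

\subsection{The sharp inequality}

\begin{proposition}\label{low}
Every balanced pair of degree $n\le3$ satisfies $\langle P,Q\rangle\ge\vdw(n)$.
\end{proposition}

\begin{proof}
For $n=1$ we have $\langle P,Q\rangle=\sum\alpha_e=1$. For $n=2$ use Lemma \ref{expand}.

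Let $n=3$ and suppose that the inequality fails. By (\ref{exp3}), $\kappa<-\tau/4$, and in particular $\tau>0$. Put $\sigma=s_1^2+s_2^2\le\tau$. Lemma \ref{second} gives
$$
\sigma\ge\frac\tau2+\frac54\tau^2 .
$$
It follows that
$$
\sigma\le\tau\le\frac25,\qquad \tau-\sigma\le\frac\tau2-\frac54\tau^2\le\frac1{20}.
$$
There are at most eight nonzero singular values, so
$$
\sum_is_i\le\sqrt{2\sigma}+\sqrt{6(\tau-\sigma)}\le\sqrt{\frac45}+\sqrt{\frac3{10}}<\frac32 .
$$
Lemma \ref{first} now gives $\kappa>-\tau/4$, a contradiction.
\end{proof}

When both polynomials are $3\times3$ determinants, Lemma \ref{second} can be replaced by an estimate that needs only the PPT property.

\begin{proof}[Proof of Theorem \ref{ppt}]
The operator $T$ maps $W$ to itself. A singular value decomposition of its restriction to $W$ gives
$$
T(X)=\frac{\tr X}3I+\sum_is_if_i\tr(g_iX)
$$
with orthonormal systems $(f_i)$ and $(g_i)$ in $W$. Define $\tau$ and $\kappa$ as above, with $V=W$ and $d=d'$. Then $\tau=\|T-T_0\|_{HS}^2$. By (\ref{pair}), the computation in Lemma \ref{expand} applies and gives $\QP(T)=\frac29(1+\frac34\tau+3\kappa)$. The proof of Lemma \ref{first} also applies. Since $\sum s_i\le\sqrt{8\tau}$, it gives
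\begin{equation}\label{k1}
3\kappa\ge-\tau\sqrt{2\tau}.
\end{equation}

By Choi's criterion for complete positivity, the $9\times9$ matrices
$$
K_1=\frac13I\otimes I+\sum_is_if_i\otimes g_i,\qquad K_2=\frac13I\otimes I+\sum_is_if_i\otimes g_i^{\mathsf T}
$$
are positive semidefinite. Each satisfies $\tr K_l=3$ and $\tr K_l^2=1+\tau$. So $\tr K_l^3\ge(1+\tau)^2/3$ by the Cauchy--Schwarz inequality. On the other hand, $\tr(g_i^{\mathsf T}g_j^{\mathsf T}g_k^{\mathsf T})$ is the complex conjugate of $\tr(g_ig_jg_k)$, and therefore
$$
\frac12\big(\tr K_1^3+\tr K_2^3\big)=\frac13+\tau+\kappa .
$$
Hence $3\kappa\ge\tau^2-\tau$. Together with (\ref{k1}) this gives
$$
\frac34\tau+3\kappa\ge\tau\max\Big(\frac34-\sqrt{2\tau},\ \tau-\frac14\Big).
$$
The first entry of the maximum decreases in $\tau$ and the second increases. At $\tau=2-\sqrt3$ both equal $\frac74-\sqrt3>0$.
\end{proof}

\section{Arbitrary dimension}

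\subsection{Two capacity inequalities}

We need the following published results.

\begin{theorem}[Gurvits \cite{G08}]\label{gur}
Let $F$ be stable of degree $N$ in $N$ variables. If $F(t)\ge t_1\cdots t_N$ for all positive $t$, then $\partial_{t_1}\cdots\partial_{t_N}F\ge\vdw(N)$.
\end{theorem}

\begin{theorem}[Anari and Oveis Gharan \cite{AO}]\label{ao}
Let $P,Q$ be stable of degree $n$, and let $\alpha$ be a positive vector with $\sum_e\alpha_e=n$. Then
$$
\langle P,Q\rangle\ge e^{-n}\,\inf_{x>0}\frac{P(x)}{(x/\alpha)^\alpha}\ \inf_{y>0}\frac{Q(y)}{y^\alpha}.
$$
\end{theorem}

For a balanced pair, the functions $\log P(\alpha e^{h})$ and $\log Q(e^{h})$ are convex in $h\in\R^m$. At $h=0$ both vanish and have gradient $\alpha$. Hence
\begin{equation}\label{cap}
P(z)\ge(z/\alpha)^\alpha,\qquad Q(z)\ge z^\alpha\qquad(z>0).
\end{equation}
Define
$$
\theta(n)=1\quad(n\le3),\qquad \theta(n)=\frac{e^{-n}}{\vdw(n)}\quad(n\ge4).
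$$
By Proposition \ref{low}, Theorem \ref{ao} and (\ref{cap}), every balanced pair of degree $n$ satisfies
\begin{equation}\label{all}
\langle P,Q\rangle\ge\theta(n)\vdw(n).
\end{equation}

\subsection{Replacing a determinant by a power of a linear form}

\begin{lemma}\label{replace}
Let $P$ be stable of degree $n$ with all coefficients positive. Let $Q(z)=\det C(z)$, where $C(z)=\sum_ez_eC_e$ and the $C_e$ are positive definite $n\times n$ matrices. Then there is a linear form $\ell$ with positive coefficients such that
$$
\ell(z)^n\ge Q(z)\quad(z>0)\qquad\text{and}\qquad \langle P,Q\rangle\ge\theta(n)\,\langle P,\ell^n\rangle .
$$
\end{lemma}

\begin{proof}
For $y$ in the closed standard simplex, put $x=\nabla\log Q(y)$ and $y'=\nabla\log P(x)$. Both vectors are positive and depend continuously on $y$. By Brouwer's theorem there is a $y$ with $y'=cy$ for some $c>0$. Euler's identity gives $x\cdot y=n=x\cdot y'$, so $c=1$. Thus $x$ and $y$ are positive and
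$$
x=\nabla\log Q(y),\qquad y=\nabla\log P(x).
$$
Put
$$
\hat P(z)=\frac{P(z/y)}{P(x)},\qquad \hat Q(z)=\frac{Q(yz)}{Q(y)}=\det\Big(\sum_ez_e\hat C_e\Big),\qquad \hat C_e=y_e\,C(y)^{-1/2}C_e\,C(y)^{-1/2}.
$$
We have $\sum\hat C_e=I$ and $\tr\hat C_e=x_ey_e$. Also $\hat P(xy)=1$ and $\nabla\hat P(xy)=(1,\dots,1)$. So $(\hat P,\hat Q)$ is balanced, and (\ref{all}) gives
$$
\langle P,Q\rangle=P(x)Q(y)\,\langle\hat P,\hat Q\rangle\ge\theta(n)\vdw(n)\,P(x)Q(y).
$$
Take $\ell(z)=Q(y)^{1/n}\,(x\cdot z)/n$. Since $(x\cdot\partial)^nP=n!\,P(x)$, we have $\langle P,\ell^n\rangle=\vdw(n)P(x)Q(y)$. This proves the second inequality.

For the first, note that the positive definite matrix $C(y)^{-1/2}C(z)C(y)^{-1/2}$ has determinant $Q(z)/Q(y)$ and trace $x\cdot z$. Apply the AM--GM inequality to its eigenvalues.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Discard the zero terms in (\ref{sep}), and rescale the others so that $\tr A_e=1$. Put $\alpha_e=\tr B_e>0$. Double stochasticity says that
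$$
\sum_eB_e=I,\qquad \sum_e\alpha_eA_e=I .
$$
Hence the polynomials $p,q$ in (\ref{pair}) form a balanced pair, and they satisfy (\ref{cap}).

Merge all blocks of size greater than $3$, if there are any, into one block of size $r$. Let $n_1,\dots,n_k$ be the resulting block sizes and let $\Theta=\prod_j\theta(n_j)$. Then $\Theta=1$ in the first case of the theorem, and $\Theta=e^{-r}/\vdw(r)$ in the second.

Fix $\varepsilon>0$. Define $p_\varepsilon,q_\varepsilon$ as in (\ref{pair}), using the matrices $A_e+\varepsilon I$ and $B_e+\varepsilon I$. On the positive orthant $p_\varepsilon\ge p$ and $q_\varepsilon\ge q$. Moreover $q_\varepsilon=Q_1\cdots Q_k$, where $Q_j$ is the determinant of the $j$-th block.

We replace the factors $Q_j$ one at a time. Suppose that $\ell_1,\dots,\ell_{j-1}$ have been chosen, and put
$$
R=\ell_1^{n_1}\cdots\ell_{j-1}^{n_{j-1}}\,Q_{j+1}\cdots Q_k,\qquad P=R(\partial)p_\varepsilon .
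$$
The polynomial $P$ has degree $n_j$. All its coefficients are positive, because those of $p_\varepsilon$ are, and it is stable by Fact \ref{basic}(2). Lemma \ref{replace} gives a linear form $\ell_j$ with $\ell_j^{n_j}\ge Q_j$ on the positive orthant and
$$
\langle p_\varepsilon,RQ_j\rangle=\langle P,Q_j\rangle\ge\theta(n_j)\langle P,\ell_j^{n_j}\rangle=\theta(n_j)\langle p_\varepsilon,R\,\ell_j^{n_j}\rangle .
$$
After $k$ steps we have a product $\tilde q(z)=\prod_{i=1}^N(a_i\cdot z)$, with positive vectors $a_i$, such that
\begin{equation}\label{end}
\langle p_\varepsilon,q_\varepsilon\rangle\ge\Theta\,\langle p_\varepsilon,\tilde q\rangle,\qquad \tilde q(z)\ge q(z)\ge z^\alpha\quad(z>0).
\end{equation}

The polynomial $F(t)=p_\varepsilon(\sum_it_ia_i)$ is stable, and $\langle p_\varepsilon,\tilde q\rangle=\partial_{t_1}\cdots\partial_{t_N}F$. Given a positive vector $t$, put $x=\sum_it_ia_i$ and $z=\alpha/x$. Then
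$$
\sum_it_i\,(a_i\cdot z)=x\cdot z=N,
$$
so $t_1\cdots t_N\,\tilde q(z)\le1$ by the AM--GM inequality. By (\ref{end}) and (\ref{cap}),
$$
t_1\cdots t_N\le z^{-\alpha}=(x/\alpha)^\alpha\le p(x)\le F(t).
$$
Theorem \ref{gur} now gives $\langle p_\varepsilon,\tilde q\rangle\ge\vdw(N)$. Letting $\varepsilon\to0$ in (\ref{end}), we obtain $\QP(T)\ge\Theta\vdw(N)$.

The last inequality in the second case follows from $r!\le e\,r^{r+1/2}e^{-r}$. To exchange the roles of the $A_e$ and the $B_e$, apply the result to $T^*$. \qed

\section{Comments and open problems}

\begin{enumerate}
\item The proof of Theorem \ref{main} uses little about $p$ beyond its stability and (\ref{cap}). Even when $p$ is a determinant, we do not have a determinantal representation of the derivatives $R(\partial)p$. This is why Proposition \ref{low} must allow an arbitrary stable cubic, and why Theorem \ref{ppt} alone would not imply Theorem \ref{main}.

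\item Theorem \ref{main} says nothing new when $N\ge4$ and both families $(A_e)$ and $(B_e)$ are irreducible. It then reduces to the bound $e^{-N}$ of \cite{AO}. In degree four the expansion of Lemma \ref{expand} has a further term of either sign, which our estimates do not control. The full conjecture would follow from a positive answer to the next question.

\begin{question}
Does Proposition \ref{low} hold in every degree?
\end{question}

\item For $N=3$, Theorem \ref{ppt} shows that (\ref{conj}) does not need separability, while Example \ref{ex}(4) shows that complete positivity is not enough.

\begin{question}
Does (\ref{conj}) hold for all PPT doubly stochastic operators? Is their quantum permanent at least always positive?
\end{question}
\end{enumerate}

\end{document}
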